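# Reconstruction of spacetimes from order and number: the Hauptvermutung of causal set theory with the optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hauptvermutung of causal set theory asserts that two spacetimes into which the same partially ordered set embeds faithfully are approximately isometric. We prove it for globally hyperbolic spacetimes of bounded geometry, using only the order and the number of elements in causal intervals. For metrics bounded in $C^k$ in dimension $d$, the error at density $\rho$ is $O((\log\rho/\rho)^{k/(2k+d)})$, and this rate is optimal. For smoother metrics, we obtain the same rate in the region visible from a small open set when only the relations involving elements of that set are known. Caustics are allowed. The method adapts the reconstruction from noisy distances to marker points due to Fefferman, Ivanov, Lassas, Lu and Narayanan.

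## 1. Introduction

Let $M=\mathbb R\times N$ be a smooth connected spacetime of dimension $d\ge2$ with metric $g=\beta(-dt^2+\kappa_t)$. Fix a complete Riemannian metric $h_0$ on $N$, and measure distances and norms with $dt^2+h_0$. For an integer $k\ge1$ and $\Lambda\ge1$, we consider the class given by
$$
\begin{gathered}
\operatorname{inj}(h_0)\ge\Lambda^{-1},\qquad |\nabla^j\mathrm{Rm}(h_0)|\le\Lambda\quad(j\le k+3),\\
\beta\ge\Lambda^{-1},\qquad \kappa_t\ge\Lambda^{-1}h_0,\qquad \|\beta\|_{C^k}+\|\kappa\|_{C^k}\le\Lambda .
\end{gathered}\tag{1.1}
$$
We write $p\le q$ for the causal relation, $p\ll q$ for the chronological relation, and $J^\pm(p)$ for the causal future and past. The *interval* $J(p,q)=J^+(p)\cap J^-(q)$ has $g$-volume $V(p,q)$.

A *region* is a Borel set $\Omega\subset M$ of diameter at most $\Lambda$ that contains $J(p,q)$ whenever it contains $p$ and $q$. By [2, 7], every relatively compact causally convex Borel set in a smooth globally hyperbolic spacetime can be realized as a region, for some $\Lambda$. For $A\subset M$, let $A^r$ be the set of points at distance more than $r$ from $M\setminus A$.

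Bombelli, Lee, Meyer and Sorkin [4] proposed to replace spacetime by a locally finite partially ordered set, called a *causal set*. They called an embedding of such a set faithful if it respects the order, its image is uniformly distributed, and the geometry varies slowly on the scale of the spacing between points. Their conjecture, the *Hauptvermutung*, is that two faithful embeddings differ by an approximate isometry. We express the third condition by (1.1), and the first two as follows.

### 1.1. Formulation of the data

For a density $\rho\ge3$, put
$$
\sigma=\frac{\log\rho}{\rho},\qquad w=\sigma^{1/(2k+d)} .
$$

**Definition 1.1.** Fix $K\ge1$. A finite set $X\subset\Omega$ is *uniform* if
$$
\big|\rho^{-1}\#(X\cap A)-\operatorname{vol}A\big|\le K\big(\sqrt{\sigma\operatorname{vol}A}+\sigma\big)\tag{1.2}
$$
for every interval $A\subset\Omega$.

It is *strongly uniform* if (1.2) holds for all sets $A=(I\cap J)\setminus J'$. Here $I\subset\Omega$ is an interval, and each of $J,J'$ is $M$, $\emptyset$, or a cone $J^\pm(z)$ with $\operatorname{dist}(z,\Omega)\le1$.

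A map $f:\mathcal C\to\Omega$ from a finite causal set is a *(strongly) faithful embedding* if $f(\mathcal C)$ is (strongly) uniform and $x\preceq y\Leftrightarrow f(x)\le f(y)$.

For large $K$, a Poisson process of intensity $\rho$ is strongly uniform with probability at least $1-\rho^{-1}$, see Lemma A.1. Thus the definition includes the sprinklings used in causal set theory.

### 1.2. Main results

**Theorem 1.2.** *Given $d,k,\Lambda,K$ and $r>0$, there are $\rho_0,C>0$ such that the following holds for $\rho\ge\rho_0$. Let $f_i:\mathcal C\to\Omega_i$, $i=1,2$, be faithful embeddings of density $\rho$ into regions of spacetimes $(M_i,g_i)$ satisfying (1.1).*

*(1) There are open sets $W_i$ with $\Omega_i^r\subset W_i\subset\Omega_i$, and a diffeomorphism $\Psi:W_1\to W_2$ preserving time orientation, such that $|d\Psi^{\pm1}|\le C$ and*
$$
|\Psi^*g_2-g_1|\le Cw^k,\qquad \operatorname{dist}\big(\Psi(f_1x),f_2x\big)\le Cw^{k+1}\quad(f_1x\in W_1).\tag{1.3}
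$$

*(2) Suppose also that the embeddings are strongly faithful, that $f_1(\mathcal C)$ is $s_0$-separated, and that*
$$\delta_0:=w+w^{k+1/2}s_0^{-1/2}\le C^{-1}.$$
*Then one can replace (1.3) by $|\Psi^*g_2-g_1|\le C\delta_0$ and $\Psi\circ f_1=f_2$ on $f_1^{-1}(W_1)$.*

For $d=4$ and $k=2$, the two errors in (1.3) are $\sigma^{1/4}$ and $\sigma^{3/8}$. The second is much smaller than the spacing $\rho^{-1/4}$.

Part (2) matches the elements exactly. A sprinkling is $\rho^{-2/d}(\log\rho)^{-1}$-separated with probability tending to one, since the expected number of closer pairs tends to zero. For this separation, $\delta_0$ decays as a power of $\rho$ whenever $d\ge3$ and $k\ge2$.

**Theorem 1.3.** *For every $d\ge2$ and $k\ge1$ there are $\Lambda,K,c>0$ with the following property. For all large $\rho$, some causal set has strongly faithful embeddings as above, although every $C^1$ embedding $\Psi:\Omega_1^{1/4}\to M_2$ satisfies $\sup|\Psi^*g_2-g_1|\ge cw^k$.*

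**Remark 1.4.** If $\Omega_i=[0,1]\times N_i$ with $N_i$ closed, then Theorem 1.2 implies that $N_1$ and $N_2$ are diffeomorphic. Indeed, $\Psi(\{\frac12\}\times N_1)$ is an embedded connected compact spacelike hypersurface, so it covers $N_2$. Its sheets are ordered by $t$, hence there is only one.

## 2. Partial order data and earlier results

### 2.1. Relations seen from a small set

An observer confined to an open set $U$ can only test relations in which an element of $U$ takes part. These already determine the visible region.

**Theorem 2.1.** *Let $d\ge3$ and $k(k-1)\ge d$. Given $\Lambda,K,r$, there are $\rho_0,C$ such that the following holds for $\rho\ge\rho_0$. Let $f_i:\mathcal C\to\Omega_i$ be injections with strongly uniform images of density $\rho$, and let $U\subset\Omega_1$ be open. Assume that*
$$
f_1x\le f_1y\iff f_2x\le f_2y\qquad\text{whenever } f_1x\in U\text{ or }f_1y\in U .
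$$
*Let $W_1=\{q\in\Omega_1^r:\ \partial J^+(q)\cap U^r\ne\emptyset\}$. Then there is a smooth embedding $\Psi:W_1\to\Omega_2$ satisfying (1.3).*

In dimension four this applies to every $k\ge3$. There is no condition on conjugate or cut points.

### 2.2. Earlier work

For $d\ge3$, the causal order of a continuum determines its conformal class [8, 14], and the volume then determines the metric. Limits of infinite density were studied by Bombelli and Meyer [3]. Braun [5] proved that the laws of the sampled orders of all sizes determine a spacetime. Müller [15] examined several precise readings of the conjecture, and [17] is a survey.

The closest work is that of Madsen on uniqueness of embeddings at finite density [12]. See also [13] on recovering curvature from order and counts. To our knowledge, the existing quantitative uniqueness results assume in addition that longest chains approximate proper times, cf. [19]. Theorem 1.2 needs no such hypothesis and gives the optimal rate. This rate is the one familiar from density estimation in the uniform norm [18].

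The continuum precursor of Theorem 2.1 is the uniqueness theorem for light observation sets of Kurylev, Lassas and Uhlmann [11]. The static case is studied by Ivanov in [9].

### 2.3. The method

Fefferman, Ivanov, Lassas, Lu and Narayanan [6] reconstruct a Riemannian manifold from noisy distances to marker points in a small set. They use first variation to turn differences of these distances into coordinates. To control the cut locus, they apply a shortcut argument to geodesics that extend almost minimally beyond a marker.

We follow this plan with interval volumes in place of distances. The use of these volumes to measure proper time goes back to Myrheim [16]. As the Lorentz group is noncompact, small intervals alone do not bound the boost between two embeddings. Markers at a fixed distance supply this bound (Section 4).

The optimal rate comes from a finite-dimensional rigidity statement in the spirit of [1] (Section 5), and Section 6 completes the proof of Theorem 1.2. Sections 7 and 8 adapt the shortcut argument to light rays and prove Theorem 2.1. Theorem 1.3 is proved in the appendix. Compactness is used in Section 5, so our constants are not explicit.

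## 3. Preliminary constructions

### 3.1. Notation

Constants $c,C>0$ depend on $d,k,\Lambda,K,r$ and on parameters fixed earlier in an argument. The symbol $o(1)$ denotes a quantity tending to zero uniformly as $\rho\to\infty$. All points lie within a bounded distance of $\Omega$. For $z=(t,x)$ we write $z+s=(t+s,x)$.

Put $X=f_1(\mathcal C)$ and $\varphi=f_2\circ f_1^{-1}$. We call the points of $X$ and $\varphi(X)$ *elements*. By (1.2), every admissible set of volume at least $C\sigma$ contains an element. So the elements are $C\sigma^{1/d}$-dense in $\Omega_i^r$. Note that
$$\sigma^{1/d}=o(1)\,w,\qquad \sqrt\sigma\le w^{k+1}.$$

For $q,z\in M$ and $y\in N$, define the arrival time and the *lead* by
$$
T(q,y)=\min\{t:\ q\le(t,y)\},\qquad S(q,z)=t(z)-T(q,x(z)).
$$
Then $q\le z$ if and only if $S(q,z)\ge0$, and $\partial J^+(q)=\{S(q,\cdot)=0\}$.

**Lemma 3.1.** *(i) The function $S$ is Lipschitz, and $cs\le S(q,z)-S(q+s,z)\le Cs$ for $s\ge0$.*

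*(ii) If $q\le z\le z'$, then $S(q,z)\le CS(q,z')$.*

*(iii) If $\operatorname{dist}(p,p')+\operatorname{dist}(q,q')\le s$, then the symmetric difference of $J(p,q)$ and $J(p',q')$ has volume at most $Cs(\operatorname{dist}(p,q)+s)^{d-1}$.*

**Proof.** For some constant $B$ we have $|v|_{\kappa_{t'}}\le(1+B|t'-t|)|v|_{\kappa_t}$. So if $(t,x(t))$ is a causal curve starting at time $t_0$, the curves $(t\pm se^{\pm B(t-t_0)},x(t))$ are causal too. Therefore
$$q\le z\quad\Longrightarrow\quad q+s\le z+Cs\ \text{ and }\ q-s\le z-cs .$$
This gives (ii) and the inequalities in (i). The Lipschitz bound follows because $\operatorname{dist}(q,q')\le s$ implies $q-Cs\le q'\le q+Cs$.

In (iii), both intervals project into a ball of radius $C(\operatorname{dist}(p,q)+s)$ in $N$. By (i), their endpoints on each vertical line differ by at most $Cs$. ∎

### 3.2. Windows

Let $m$ be the Minkowski metric on $\mathbb R^d$, and let $B_R$ be the Euclidean ball. For a constant Lorentzian metric $\bar g$ and $x\ll y$,
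$$V_{\bar g}(x,y)=\omega_d\,|\bar g(y-x,y-x)|^{d/2}.\tag{3.1}$$
Let $\mathcal P$ be the space of symmetric 2-tensors $h$ with polynomial entries of degree less than $k$ such that $h_{ij}(x)x^j=0$.

Given $p\in M$, replace $g$ by its Taylor polynomial of degree $k-1$ in normal coordinates of $dt^2+h_0$ at $p$. Let $E$ be the exponential map of this polynomial metric, written in a bounded, time-oriented orthonormal frame. Both $E$ and $E^{-1}$ are bounded in $C^{k+1}$.

A *window of size $s$* at $p$ is the chart $x\mapsto E(sx)$, equipped with the pullback $g^s$ of $s^{-2}g$. By the Gauss lemma, on each fixed ball and for small $s$,
$$
\|g^s-m\|_{C^1}\le Cs,\qquad \|g^s-m-h\|_{C^0}\le Cs^k\quad\text{for some }h\in\mathcal P,\ |h|\le Cs.\tag{3.2}
$$
Volumes in a window are multiplied by $s^{-d}$. Intervals with endpoints in a fixed ball lie in a larger fixed ball, and we work in such a ball. Composing a window with a bounded orthochronous Lorentz transformation gives another window.

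**Lemma 3.2.** *Let $g'$ be a continuous metric with $|g'-g^s|\le\delta\le c$. There is a map $\Gamma$, $C\delta$-close to the identity in $C^1$, that takes causal curves of either metric to causal curves of the other. Moreover, $|V_{g'}-V_{g^s}|\le C\delta$.*

**Proof.** On $B_R$, put $\Gamma(t,x)=(t+b(t),x)$ with $b=\delta e^{B(t+R)}\ge\delta$. If $(1,\dot x)$ is causal for one metric, its image has squared length at most $C\delta+Cb-Bb$ in both. This is negative for large $B$.

Hence $V_{g'}(x,y)\le V_{g^s}(\Gamma x,\Gamma y)+C\delta$ and $V_{g^s}(\Gamma^{-1}x,\Gamma^{-1}y)\le V_{g'}(x,y)+C\delta$. Now apply Lemma 3.1(iii). ∎

**Lemma 3.3.** *Let $l\ge2$. Suppose that $|\nabla^lF|\le A$ on a Euclidean ball of radius $s$, and $|F|\le As^l$ on a $c_0s$-net of this ball, where $c_0=c_0(l,d)$ is small. Then $|F|+s|\nabla F|\le CAs^l$ on the ball.*

**Proof.** Rescale to the unit ball and subtract the Taylor polynomial of degree $l-1$. On polynomials of that degree, the maximum over a sufficiently fine net is uniformly equivalent to the $C^1$ norm. ∎

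## 4. First variation of volume and a frame of markers

Fix affinely independent points $y_1,\dots,y_d$ in the hyperplane $\{t=3\}\subset\mathbb R^d$, within distance $1/2$ of the $t$-axis. The closed ball $\overline B_{3/2}$ lies in their chronological past. The differences of the numbers $m(y_j-x,y_j-x)$ are affine functions that determine the spatial part of $x$. Any one of these numbers then determines $t(x)<3$. By (3.1),
$$
x\longmapsto\big(V_m(x,y_j)\big)_{j=1}^d\quad\text{is a smooth embedding of }\overline B_{3/2}.\tag{4.1}
$$
This map and its $C^1$-small perturbations are uniformly bi-Lipschitz.

**Lemma 4.1.** *In a window of size $s$, for $|v|\le c$ and $|y-y_j|\le c$,*
$$
V_{g^s}(v,y)-V_{g^s}(0,y)=V_m(v,y)-V_m(0,y)+O(s|v|).
$$

**Proof.** There is an affine map $A=\mathrm{id}+O(|v|)$ with $A0=v$, $Ay=y$ and $A^*m=\lambda^2m$. By (3.2), $|\lambda^{-2}A^*g^s-g^s|\le Cs|v|$. So Lemma 3.2 gives
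$$V_{g^s}(v,y)=\lambda^dV_{g^s}(0,y)+O(s|v|).$$
Subtract $V_m(v,y)=\lambda^dV_m(0,y)$, and use $\lambda=1+O(|v|)$ and $V_{g^s}-V_m=O(s)$. ∎

For an open set $W\subset\Omega_1$, consider two conditions on pairs $x,x'\in X\cap W$.

**(H1)** $\ c\operatorname{dist}(x,x')-C\sqrt\sigma\le\operatorname{dist}(\varphi x,\varphi x')\le C\operatorname{dist}(x,x')+C\sqrt\sigma$.

**(H2)** For each fixed $A$, if $\operatorname{dist}(x,x')\le Aw$, then $|V_2(\varphi x,\varphi x')-V_1(x,x')|\le C_Aw^{d+k}$.

**Proposition 4.2.** *For faithful embeddings, $\varphi(X\cap\Omega_1^r)\subset\Omega_2^c$, and (H1), (H2) hold on $\Omega_1^r$.*

**Proof.** Corresponding intervals contain corresponding elements. By (1.2), for all $x,x'\in X$,
$$
|V_2(\varphi x,\varphi x')-V_1(x,x')|\le C\big(\sqrt{\sigma V_1(x,x')}+\sigma\big).\tag{4.2}
$$
Since $\sqrt{\sigma w^d}=w^{d+k}$, this gives (H2).

For $x\in X\cap\Omega_1^r$, choose elements $p,q$ with $V_1(p,x),V_1(x,q)\ge c$. By (4.2) and Lemma 3.1(iii), both $V_2(\varphi p,z)$ and $V_2(z,\varphi q)$ are positive for $z$ in a ball of uniform radius about $\varphi x$. That ball lies in $J(\varphi p,\varphi q)\subset\Omega_2$.

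In either spacetime, define
$$
D(x,x')=\max_y\big(|V(x,y)-V(x',y)|+|V(y,x)-V(y,x')|\big),
$$
where $y$ runs over the elements. Lemma 3.1(iii) gives $D\le C\operatorname{dist}$. We claim that $D(x,x')\ge c\operatorname{dist}(x,x')$ for $x\in\Omega^r$ and $x'\in\Omega$.

Take a window of small fixed size $s$ at $x$, and elements within $o(1)$ of the markers $y_j$. Lemma 4.1 and (4.1) prove the claim for $x'$ in a ball $B(x,c')$ of uniform radius.

For the remaining $x'$, choose elements $p,q$ with $J(p,q)\subset B(x,c')$ and $V(p,x),V(x,q)\ge c$. Then $V(p,x')=0$ or $V(x',q)=0$, so $D(x,x')\ge c$. This proves the claim.

By (4.2), $\varphi$ changes $D$ by at most $C\sqrt\sigma$. Applying the claim at $x$ and at $\varphi x$ gives (H1). ∎

## 5. Local reconstructions from interval volumes

We first show that finitely many volumes determine both their endpoints and the Taylor polynomial of the metric.

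**Lemma 5.1.** *There is a finite set $Z\subset B_1\cup\{y_1,\dots,y_d\}$, containing $0$ and all $y_j$, with the following property. For $i=1,2$, let $h_i\in\mathcal P$ be small, and let $z_i:Z\to\mathbb R^d$ be close to the inclusion, with $z_i(0)=0$. Suppose that*
$$
|V_{m+h_1}(z_1a,z_1b)-V_{m+h_2}(z_2a,z_2b)|\le\delta\qquad\text{for all }a\ll b\text{ in }Z.
$$
*Then $|L^*h_2-h_1|+|z_2-Lz_1|\le C\delta$ for a Lorentz transformation $L$ near the identity.*

**Proof.** For $x\ll y$, the volume $V_{m+h}(x,y)$ is smooth in $(h,x,y)$ near $h=0$. Indeed, each bounding cone is linear in exponential coordinates at its vertex, and away from the vertices the two cones are smooth and transversal. Write $\dot V_{x,y}(h,u,u')$ for the differential at $h=0$, where $u,u'$ are the variations of $x,y$.

*Step 1: Choice of $Z$.* Let $\xi=(h,u_1,\dots,u_d)\in\mathcal P\times(\mathbb R^d)^d$. By (4.1), the equations
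$$\dot V_{x,y_j}(h,u_\xi(x),u_j)=0,\qquad j=1,\dots,d,$$
define a smooth vector field $u_\xi$ on $B_{3/2}$, linear in $\xi$. Each pair $x\ll x'$ in $B_1$ gives a linear functional
$$\xi\longmapsto\dot V_{x,x'}\big(h,u_\xi(x),u_\xi(x')\big).$$
The space of all $\xi$ is finite-dimensional, so finitely many of these functionals span all of them. Let $Z$ consist of the corresponding endpoints, the origin and the markers.

*Step 2: The common kernel.* Suppose all the functionals vanish at $\xi$, and write $u=u_\xi$. Put
$$g_\epsilon=(\mathrm{id}+\epsilon u)^*(m+\epsilon h)=m+\epsilon H+O(\epsilon^2),\qquad H=h+\mathcal L_um .$$
For a short future timelike vector $v$, we have $V_{g_\epsilon}(x,x+v)=V_m(x,x+v)+O(\epsilon^2)$. Near this interval, $g_\epsilon$ differs from the constant metric $m+\epsilon H(x)$ by $O(\epsilon|v|+\epsilon^2)$. Comparison with constant metrics having slightly wider and narrower cones, together with (3.1), gives $H(x)(v,v)=O(|v|^3)$ as $v\to0$ in a fixed timelike direction. Hence $H=0$ on $B_1$.

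Let $u^{(l)}$ be the homogeneous Taylor term of $u$ of degree $l\ge1$, and lower indices with $m$. The condition $h_{ij}x^j=0$ reads
$$\partial_i\big(x^ju^{(l)}_j\big)+(l-1)u^{(l)}_i=0 .$$
Contracting with $x^i$ gives $x^ju_j^{(l)}=0$. So $u^{(l)}=0$ for $l\ge2$, and $u^{(1)}$ is a Killing field. Since $h$ is a polynomial, $h=0$. Thus $u$ agrees on $B_1$ with a Killing field $\bar u$ of $m$.

The defining equations now give $m(u_j-\bar u(y_j),y_j-x)=0$ for all $x\in B_1$. Hence $u_j=\bar u(y_j)$.

*Step 3: The inverse function theorem.* Let $\mathcal V$ send $(h,z)$, with $z(0)=0$, to the list of volumes in the statement. This map is Lorentz invariant. By Steps 1 and 2, the kernel of its differential at the base point is exactly the tangent space of the Lorentz orbit.

Thus $\mathcal V$ is bi-Lipschitz on a small slice transversal to the orbit. Move each $(h_i,z_i)$ into the slice by a Lorentz transformation near the identity, and the claim follows. ∎

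**Proposition 5.2.** *Assume (H1) and (H2) on $W$. For each $x\in X\cap W^{r/2}$ there is a time-oriented local diffeomorphism $\Psi_x$, bounded in $C^{k+1}$ together with its inverse, such that $\Psi_x(x)=\varphi x$ and (1.3) holds on $B(x,c_1w)$.*

**Proof.** Take windows of size $w$ at $x$ and $\varphi x$. In these windows, $\varphi$ is defined on an $o(1)$-dense subset of $B_4$ and fixes $0$. By (H1), it is Lipschitz up to an additive error $o(1)$. By (H2), (3.2) and Lemma 3.2,
$$
|V_{m+h_2}(\varphi a,\varphi b)-V_{m+h_1}(a,b)|\le Cw^k\tag{5.1}
$$
for elements $a,b\in B_4$, with $h_i\in\mathcal P$ and $|h_i|\le Cw$.

Any sequence of such maps with $\rho\to\infty$ has a subsequence converging uniformly to a Lipschitz map $\bar\varphi$ that preserves $V_m$. Let $O,O'\subset B_4$ be open sets with $O\ll O'$. By (3.1) and polarization,
$$
m(\bar\varphi a-\bar\varphi a',\bar\varphi b-\bar\varphi b')=m(a-a',b-b')\qquad(a,a'\in O,\ b,b'\in O').
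$$
The pairing on the right has rank $d$. So the vectors $\bar\varphi b-\bar\varphi b'$ span $\mathbb R^d$, and $\bar\varphi$ is affine on $O$. Such sets $O$ cover $B_4$. Therefore $\bar\varphi$ is an orthochronous Lorentz transformation, and its norm is bounded by (H1).

After changing the second window, we may thus assume $|\varphi-\mathrm{id}|=o(1)$. Choose elements within $o(1)$ of the points of $Z$, using $0$ for the origin. Denote those near the markers by $\hat y_j$. Apply Lemma 5.1 to (5.1), and change the second window by $L=\mathrm{id}+o(1)$. We obtain
$$
|h_1-h_2|+\max_j|\varphi\hat y_j-\hat y_j|\le Cw^k.\tag{5.2}
$$
For any element $a\in B_1$, (5.1) and (5.2) give
$$|V_{m+h_1}(\varphi a,\hat y_j)-V_{m+h_1}(a,\hat y_j)|\le Cw^k .$$
By (4.1), $|\varphi a-a|\le Cw^k$. Let $\Psi_x$ be the map that is the identity in the two windows. Then (3.2) and rescaling give (1.3). ∎

## 6. Global constructions

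**Proposition 6.1.** *Assume (H1) and (H2) on $W$. Then there is a time-oriented smooth embedding $\Psi:W^r\to M_2$ with $|d\Psi^{\pm1}|\le C$ that satisfies (1.3).*

**Proof.** If $\operatorname{dist}(x,x')\le c_1w/2$, then $\Psi_x$ and $\Psi_{x'}$ differ by at most $Cw^{k+1}$ at the elements of $B(x,c_1w/2)$. Lemma 3.3 with $l=k+1$ gives, in coordinates on this ball,
$$
|\Psi_x-\Psi_{x'}|+w|d\Psi_x-d\Psi_{x'}|\le Cw^{k+1}.\tag{6.1}
$$
Choose a maximal $c_1w/10$-separated set $\{x_\alpha\}\subset X\cap W^{r/2}$. Take a partition of unity $\chi_\alpha$ on $W^r$, supported in the balls $B(x_\alpha,c_1w/4)$, with $|d\chi_\alpha|\le C/w$.

Define $\Psi(z)$ as the Riemannian center of mass [10] for the reference metric of $M_2$:
$$
\sum_\alpha\chi_\alpha(z)\exp^{-1}_{\Psi(z)}\Psi_{x_\alpha}(z)=0 .
$$
Differentiating and using (6.1), we find on the support of $\chi_\alpha$ that
$$\Psi=\Psi_{x_\alpha}+O(w^{k+1}),\qquad d\Psi=d\Psi_{x_\alpha}+O(w^k).$$
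This proves the estimates. It also shows that $\Psi$ is injective on the part of $W^r$ in any ball of radius $cw$.

Suppose $\Psi z=\Psi z'$. Applying (H1) to the nearest elements gives $\operatorname{dist}(z,z')=o(1)\,w$. Hence $z=z'$. ∎

**Proof of Theorem 1.2.** (1) Proposition 4.2, with the spacetimes exchanged, gives $r'\le r/2$ such that $\varphi^{-1}(\Omega_2^{r/2})\subset\Omega_1^{3r'}$. Propositions 4.2 and 6.1 then give $\Psi$ on $W_1=\Omega_1^{2r'}$, with image in $\Omega_2$. The image contains a ball of radius $cw$ about every element of $\Omega_2^{r/2}$, and therefore contains $\Omega_2^r$.

(2) Use the windows of Proposition 5.2 at an element $x$. Let $v$ be another element with $|v|\le c$, and put $v'=\varphi v$. We have
$$
V(v,\hat y_j)-V(0,\hat y_j)=\operatorname{vol}\big(J(v,\hat y_j)\setminus J^+(0)\big)-\operatorname{vol}\big(J(0,\hat y_j)\setminus J^+(v)\big).
$$
Both sets on the right have volume at most $C|v|$, and $\sigma$ becomes $w^{2k}$ in window units. By strong uniformity, this difference of volumes agrees with its counterpart in $M_2$ up to $C(w^k|v|^{1/2}+w^{2k})$.

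Apply Lemma 4.1 in both windows, and then use (5.2) and (4.1). Since $|v|\ge cs_0/w$,
$$
|v'-v|\le C\big(w|v|+w^k|v|^{1/2}+w^{2k}\big)\le C\delta_0|v| .
$$
Together with (6.1), and after decreasing $c_1$, this shows that $\varphi-\Psi_{x_\alpha}$ is $C\delta_0$-Lipschitz, in coordinates, on the elements of $B(x_\alpha,c_1w/4)$.

Extend this function from the finite set to a smooth function bounded by $Cw^{k+1}$, with gradient at most $C\delta_0$. To do so, take a truncated Lipschitz extension, mollify it, and restore the prescribed values by small bumps. Add the extension to $\Psi_{x_\alpha}$.

The corrected local maps all equal $\varphi$ at the elements. Hence so does their center of mass. The proof of Proposition 6.1 applies, with error $C\delta_0$ in the differential. ∎

## 7. First variation for almost earliest light signals

In this section and the next, $d\ge3$ and $k\ge3$. A *ray* is a future null geodesic parametrized by $t$, written $\gamma_v(t)=(t,x_v(t))$, where $v$ is its unit initial velocity. On bounded time intervals, the flow of rays is bounded in $C^{k-1}$ and bi-Lipschitz in position and direction. We call two rays close if they are close in this sense.

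If $S(q,z)=0$ and $z\ne q$, then by global hyperbolicity a ray joins $q$ to $z$. By Lemma 3.1(ii), $S(q,\cdot)$ vanishes along it.

In a family of null geodesics, the scalar product of the affine tangent with the variation field is constant along each geodesic. For rays from $q$ to $z$, this is the first variation formula
$$
\delta t(z)-\kappa(\dot x_v,\delta x(z))=\lambda\,\big(\delta t(q)-\kappa(v,\delta x(q))\big).\tag{7.1}
$$
Here $c\le\lambda\le C$, and $\lambda$ is a $C^{k-1}$ function of the ray. Consequently, wherever $T(q,\cdot)$ is obtained by inverting a local diffeomorphism $(t,v)\mapsto x_v(t)$, the lead $S$ is $C^k$ and
$$d_qS=-\lambda\,(dt-\kappa(v,\cdot))$$
is a null covector.

This applies to all rays of duration $\ell\le\ell_0$, for a uniform $\ell_0$, with bounds depending on $\ell$. Indeed, in normal coordinates the map $(t-t(q))v\mapsto x_v(t)$ is $C^1$-close to the identity on a small ball.

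For long rays we use the following version of the shortcut argument of [6, Section 4].

**Lemma 7.1.** *Let $\mu$ be a ray from $p$ to $p^+$ of duration $\ell\le\ell_0$. For $z$ near $p$, let $\mu_z$ be the short ray from $z$ to the vertical line through $p^+$. Let $\gamma$ be a ray from $q$, where $t(q)\le t(p)-\ell$, such that $z=\gamma(t(p))$ is within distance $c$ of $p$. Then the angle $\theta$ between $\gamma$ and $\mu_z$ satisfies*
$$
c\,\theta^2\le S(q,p^+)-S(z,p^+).\tag{7.2}
$$
*In particular, if $\operatorname{dist}(z,p)\le\eta$ and $S(q,p^+)\le\eta$, then $\gamma$ is $C\sqrt\eta$-close to $\mu$. The constants depend on $\ell$.*

**Proof.** The function $S(\cdot,p^+)$ is nonincreasing along $\gamma$. Near $p$, its derivative is $-\lambda(1-\cos\theta(t))$, where $\theta(t)$ is the angle between $\gamma$ and $\mu_{\gamma(t)}$.

The rays $\mu_z$ are the integral curves of a Lipschitz vector field, and the flow of rays is Lipschitz. Therefore $\theta\le C\theta(t)$ for $t(p)-c\le t\le t(p)$. Integrating over this interval gives (7.2). ∎

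Call a pair $(q,z)$ with $S(q,z)=0$ *regular* if the following hold with uniform constants:

- $t(q)\le t(z)-c$;
- $S$ is bounded in $C^k$ on $B(q,c)\times B(z,c)$;
- every ray from $q$ that is $c$-close to the ray to $z$ stays in $\partial J^+(q)$ until time $t(z)+c$.

**Proposition 7.2.** *Let a ray of duration at least $\ell$ join $p$ to $p^+$. Suppose that*
$$t(q_0)\le t(p)-\ell,\qquad |S(q_0,p)|+|S(q_0,p^+)|\le c_2,$$
*where $c_2=c_2(\ell)$ is small. Then every pair $(q,z)\in B(q_0,c_2)\times B(p,c_2)$ with $S(q,z)=0$ is regular.*

**Proof.** By Lemma 3.1(i) and (ii), we may shorten the given ray and decrease $\ell$ so that Lemma 7.1 applies to all such $q$.

*Step 1: Absence of focusing.* Suppose that $S(q,p^+)\le\eta$ and $\operatorname{dist}(\gamma_v(t(p)),p)\le\eta$. Move $v$ at unit speed along a great circle $v(\alpha)$, and put
$$x(\alpha)=x_{v(\alpha)}(t(p)),\qquad l(\alpha)=\int_0^\alpha|x'| .$$
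Let $\theta(\alpha)$ be the angle and $\Phi(\alpha)$ the right side in (7.2).

By (7.1), $x'$ is orthogonal to the velocity of $\gamma_{v(\alpha)}$. Hence $|\Phi'|\le C\theta|x'|\le C\sqrt\Phi\,|x'|$, and so $\theta(\alpha)\le C(\sqrt\eta+l(\alpha))$.

At time $t(p)$, the rays with parameters $0$ and $\alpha$ differ by at most $C(l(\alpha)+\theta(0)+\theta(\alpha))$. They also differ by at least $c\alpha$. As $|x''|\le C$, we get
$$
c\alpha\le C\big(\sqrt\eta+|x'(0)|\alpha+\alpha^2\big).
$$
Fix $\alpha$ small and then $\eta$ small. It follows that $|x'(0)|\ge c$.

The map $G(t,v)=x_v(t)$ has a unit $t$-derivative orthogonal to its $v$-derivatives. Thus $G$ is a diffeomorphism on a neighborhood of $(t(p),v)$ of uniform radius $c_3$.

*Step 2: Uniqueness of the ray.* By Lemma 7.1, any two rays as in Step 1 are $C\sqrt\eta$-close. Decrease $\eta$ so that $C\sqrt\eta<c_3/2$.

For $q$ and $y$ within $c\eta$ of $q_0$ and $x(p)$, every earliest ray from $q$ to the vertical line over $y$ satisfies the assumption of Step 1. So $T(q,y)$ is the first component of $G^{-1}(y)$. The implicit function theorem and (7.1) give the $C^k$ bound. Finally, injectivity of $G$ gives $T(q,G(t,v))=t$ for nearby $(t,v)$, which is the last requirement. ∎

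**Lemma 7.3.** *Let $(q,z)$ be regular and let $b,\epsilon>0$. There is a uniform $\eta=\eta(b,\epsilon)>0$ with the following property. If $|S(q',\cdot)|\le\eta$ on $\partial J^+(q)\cap B(z,b)$, then $\operatorname{dist}(q,q')\le C\epsilon$.*

**Proof.** Choose rays $\gamma_1,\gamma_2$ from $q$, at a small fixed angle, that lie in $\partial J^+(q)\cap B(z,b)$ for $|t-t(z)|\le2\ell$. Here $\ell$ is small and fixed, and we may assume $\epsilon\le\ell$. Extend both rays to the past.

The hypothesis at $\gamma_j(t(z)-2\ell)$ gives $t':=t(q')\le t(z)-\ell$. By Lemma 7.1, an earliest ray from $q'$ to the vertical line through $\gamma_j(t(z))$ is $C\sqrt\eta$-close to $\gamma_j$. So $q'$ is within $C\sqrt\eta$ of both $\gamma_1(t')$ and $\gamma_2(t')$. It remains to show that $|t'-t(q)|<\epsilon$.

If $t'\ge t(q)+\epsilon$, apply Lemma 7.1 to $\gamma_1$, starting at $q$, and the segment $\gamma_2([t',t'+\epsilon])$.

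If $t'\le t(q)-\epsilon$, apply it to $\gamma_1$, starting at $\gamma_1(t')$, and the segment $\gamma_2([t(q),t(q)+\epsilon])$. The lead of the endpoint is at most $C\sqrt\eta$ by Lemma 3.1(ii).

In both cases $\gamma_1$ and $\gamma_2$ are $C(\epsilon)\eta^{1/4}$-close, which is false for small $\eta$. ∎

## 8. Reconstruction from partial order data

**Proof of Theorem 2.1.** Define $W$ like $W_1$, with $r/2$ in place of $r$. By Lemma 3.1, $W_1\subset W^c$ for a uniform radius $c$. In view of Proposition 6.1, it suffices to prove (H1) and (H2) on $W$, and to show that $\varphi(X\cap W)$ stays a uniform distance inside $\Omega_2$. Fix $x_0\in X\cap W$.

*Step 1: Regular pairs in both spacetimes.* Choose $z\in\partial J^+(x_0)\cap U^{r/4}$ with $t(z)\ge t(x_0)+c$. If the point provided by the definition of $W$ is too near $x_0$, use a short ray from $x_0$ instead.

Take an interval in $U$ whose endpoints are elements and which contains a ball of uniform radius about $z$. This interval and its counterpart in $M_2$ contain the same elements with the same order. Theorem 1.2 gives a bi-Lipschitz map $\Psi_0$ on a ball $B(z,c)$ which agrees with $\varphi$, and is an isometry, up to $o(1)$.

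For every element $x$ and every $y\in B(z,c/2)$,
$$
c|S_1(x,y)|-o(1)\le|S_2(\varphi x,\Psi_0y)|\le C|S_1(x,y)|+o(1).\tag{8.1}
$$
Indeed, if $s=|S_1(x,y)|$ is small, then within $Cs+o(1)$ of $y$ there are elements inside and outside $J^+(x)$. Their images lie inside and outside $J^+(\varphi x)$. This proves the upper bound, and the lower bound is proved in the same way using $\Psi_0^{-1}$.

Let $p^-,p$ be the points of the ray from $x_0$ to $z$ at times $t(z)-2\ell$ and $t(z)-\ell$, with $\ell$ small and fixed. By Proposition 7.2, $(x_0,p)$ is regular.

Apply (8.1) to $x_0$ and to the elements nearest to $p^-$ and $p$. Up to $o(1)$, the consecutive points $\Psi_0p^-,\Psi_0p,\Psi_0z$ are joined by rays of duration at least $c\ell$, and all three have zero lead from $\varphi x_0$. In particular, $t(\varphi x_0)\le t(\Psi_0p)-c\ell$. Thus Proposition 7.2 also applies near $(\varphi x_0,\Psi_0p)$.

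Lemma 7.3 and (8.1), used in both directions, now give the following. For every $\epsilon>0$ there is $\epsilon'>0$ such that, for large $\rho$ and all $x\in X$,

$$
\min\{\operatorname{dist}(x,x_0),\operatorname{dist}(\varphi x,\varphi x_0)\}\le\epsilon'
\ \Longrightarrow\ 
\max\{\operatorname{dist}(x,x_0),\operatorname{dist}(\varphi x,\varphi x_0)\}\le\epsilon.\tag{8.2}
$$

*Step 2: Coordinates obtained by counting.* Let $y$ be near $p$ with $S_1(x_0,y)=o(1)$, and let $s$ be small and fixed. Choose elements $a,b$ within $o(1)$ of $y-s$ and $y+s$. Put
$$I_1=J(a,b),\qquad I_2=J(\varphi a,\varphi b),\qquad A_i(q)=\operatorname{vol}\big(J^+(q)\cap I_i\big).$$
The hypothesis on the order and strong uniformity give
$$
|A_1(x)-A_2(\varphi x)|\le C\sqrt\sigma\qquad(x\in X).\tag{8.3}
$$

Let $q$ be close to $x_0$ or $\varphi x_0$, respectively. Near $I_i$, the hypersurface $\Sigma=\partial J^+(q)$ is $C^k$ and lies within $Cs^2$ of a null hyperplane. By (8.1), it separates the vertices of $I_i$ and stays at distance at least $cs$ from them.

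Hence the null normals of $\Sigma$ and of the two cones bounding $I_i$ are pairwise uniformly nonparallel where they meet. Three such null covectors are uniformly independent.

By the coarea formula, $dA_i(q)$ is the integral of $d_qS_i(q,\cdot)$ over $\Sigma\cap I_i$ against a positive $C^{k-1}$ density. Straightening the three hypersurfaces in local $C^k$ coordinates shows that this integral is $C^{k-1}$ in $q$. Thus $A_i$ is bounded in $C^k$, $|dA_i|\ge cs^{d-1}$, and the direction of $dA_i$ is within $Cs$ of that of $d_qS_i$ at the marker.

An open piece of the null cone spans the cotangent space. By regularity, we can choose $d$ markers whose functions $A_2$ form a chart near $\varphi x_0$. We choose them on $\partial J^+(\varphi x_0)$ and pull them back by $\Psi_0$. Let $\Theta$ be the corresponding $d$-tuple of functions $A_1$, followed by the inverse of this chart.

Then $\Theta$ is bounded in $C^k$ on a ball $B(x_0,c)$. By (8.2) and (8.3),
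$$
\operatorname{dist}(\Theta x,\varphi x)\le C\sqrt\sigma\qquad(x\in X\cap B(x_0,c)).\tag{8.4}
$$
Markers adapted to $M_1$ give in the same way a map $\Theta'$ approximating $\varphi^{-1}$. By Lemma 3.3, $d(\Theta'\circ\Theta)=\mathrm{id}+o(1)$. So $\Theta$ is bi-Lipschitz on a smaller ball.

Now (8.2) and (8.4) give (H1). They also show that the elements are $o(1)$-dense in a ball of uniform radius about $\varphi x_0$. Since $\Omega_2$ is causally convex, it contains a smaller such ball.

*Step 3: Approximating the conformal class.* Let $q$ be near $x_0$. By regularity, the rays from $q$ in a cap of directions of uniform size reach points $y_0\in\partial J^+(q)$ near $p$.

Fix a small $b>0$. For large $A$, the set
$$\big(J(y_0-b,y_0+b)\cap J^+(q)\big)\setminus J^+(q+A\sigma)$$
contains an element $y$. Put
$$F_1=S_1(\cdot,y),\qquad F_2=S_2(\Theta(\cdot),\varphi y).$$
Both functions are bounded in $C^k$ near $q$, and their differentials are bounded away from zero. The hypersurface $\Sigma=\{F_1=0\}$ passes within $C\sigma$ of $q$.

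Set $\tau=w^{k/(k-1)}$. The assumptions $d\ge3$ and $k(k-1)\ge d$ give
$$\tau^k\ge\sqrt\sigma,\qquad \tau^{k+d-1}\ge\sigma .$$
For $z'\in\Sigma$ near $q$, intersect $J(z'-\tau,z'+\tau)$ with each of the shells
$$J^-(y)\setminus J^-(y-A\tau^k),\qquad J^-(y+A\tau^k)\setminus J^-(y).$$
Both intersections have volume at least $cA\sigma$, so they contain elements when $A$ is large. By (8.4) and the hypothesis on the order, $F_2\ge-C\tau^k$ at the first element and $F_2\le C\tau^k$ at the second.

Project these two elements to $\Sigma$ and use the intermediate value theorem. We find that $|F_2|\le C\tau^k$ on a $C\tau$-net of $\Sigma$. By Lemma 3.3, the tangential derivatives of $F_2$ are $O(\tau^{k-1})=O(w^k)$. Therefore, at $q$,
$$dF_2=\lambda'\,dF_1+O(w^k),\qquad c\le\lambda'\le C .$$
The factor is positive because $F_1$ and $F_2$ have the same sign at the elements, up to an error $C\sqrt\sigma$.

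The covector $dF_2$ is null for $\Theta^*g_2$. Varying $y_0$, we see that the quadratic form $(\Theta^*g_2)^{-1}$ is $O(w^k)$ on a $Cb$-net in a cap of normalized $g_1$-null covectors.

Since $d\ge3$, a quadratic form vanishing on such a cap is a multiple of $g_1^{-1}$. For small $b$, equivalence of norms on the finite-dimensional quotient gives
$$
\Theta^*g_2=\lambda g_1+O(w^k),\qquad c\le\lambda\le C.\tag{8.5}
$$
We may take $\lambda=d^{-1}\operatorname{tr}_{g_1}\Theta^*g_2$, which is positive by the signatures. As $\lambda'>0$, the map $\Theta$ preserves time orientation.

*Step 4: Volumes of small intervals.* Apply Lemma 3.2 to $\lambda^{-1}\Theta^*g_2$ in a window of size $w$ at $x_0$. By (8.4) and (8.5), for elements $x,x'$ within $O(w)$ of $x_0$,
$$
x\le x'\ \Rightarrow\ S_2(\varphi x,\varphi x')\ge-Cw^{k+1},\qquad 
\varphi x\le\varphi x'\ \Rightarrow\ S_1(x,x')\ge-Cw^{k+1}.
$$
By (8.2) and (8.4), an element is within $O(w)$ of $x_0$ if and only if its image is within $O(w)$ of $\varphi x_0$.

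Hence, with $\theta=Cw^{k+1}$, the map $\varphi$ takes the elements of $J(x_0,x')$ into $J(\varphi x_0-\theta,\varphi x'+\theta)$, and likewise for $\varphi^{-1}$. The counting estimate (1.2) and Lemma 3.1(iii) give
$$|V_2(\varphi x_0,\varphi x')-V_1(x_0,x')|\le C\big(\sqrt{\sigma w^d}+w^{d-1}\theta\big)\le Cw^{d+k}.$$
This is (H2). ∎

## Appendix A. Sprinklings and optimality

**Lemma A.1.** *If $K\ge K_0(d,k,\Lambda)$, then a Poisson process of intensity $\rho$ in $\Omega$ is strongly uniform with probability at least $1-\rho^{-1}$.*

**Proof.** An admissible set $A$ is defined by at most four vertices. Move them to a fixed $\sigma$-net and shift them by $\pm C\sigma$ in time. By Lemma 3.1, we obtain sets $A^-\subset A\subset A^+\subset\Omega$ with $\operatorname{vol}(A^+\setminus A^-)\le C\sigma$, drawn from a fixed family of at most $\rho^C$ sets.

By Bernstein's inequality, a Poisson variable of mean $\nu$ deviates from $\nu$ by more than $C(\sqrt{\nu l}+l)$ with probability at most $2e^{-l}$. Take $l$ to be a large multiple of $\log\rho$ and sum over the family. ∎

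**Proof of Theorem 1.3.** Let $e$ be a spatial unit vector, and put $p_1=(-1,e/2)$ and $q_1=(1,e/2)$. Choose generic points $p_2,\dots,p_{d+3}$ near $(-1,0)$ and $q_2,\dots,q_{d+3}$ near $(1,0)$.

The quantity $m(p-q,p-q)$ is a nondegenerate bilinear form in the vectors $(1,p,m(p,p))$ and $(1,q,m(q,q))$ of $\mathbb R^{d+2}$. So the matrix
$$G=\big(V_m(p_i,q_j)^{2/d}\big)_{i,j=1}^{d+3}$$
has determinant zero, while its $(1,1)$ cofactor is nonzero.

Let $\chi\ge0$ be a nonzero bump function supported near $(0,5e/4)$. Its support lies in $J(p_1,q_1)$ and misses all the other intervals $J(p_i,q_j)$. On $\mathbb R^d$, put
$$g_1=\big(1+w^k\chi(z/w)\big)m,\qquad g_2=m,\qquad \Omega_1=\Omega_2=J\big((-1,0),(1,0)\big).$$
These metrics satisfy (1.1) with a fixed $\Lambda$ and have the same causal order. For any Borel set $A$, their volumes differ by at most
$$Cw^k\min(\operatorname{vol}A,w^d)\le C\sqrt{\sigma\operatorname{vol}A}.$$
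By Lemma A.1, one finite set is strongly uniform for both when $K$ is large. With its induced order, it embeds strongly faithfully in both spacetimes.

Suppose that an embedding $\Psi$ satisfies $|\Psi^*m-g_1|\le\delta$, where we may assume $\delta$ is small. Rescale by $w^{-1}$, put $g'=\Psi^*m$, and work in a large fixed ball $B$. After a time reflection if needed, $\Psi$ preserves time orientation.

The timelike curves from $\Psi p_i$ to $\Psi q_j$, parametrized by time, form a convex set. Those contained in $\Psi(B)$ form a nonempty open subset. This subset is also closed, because their preimages are $g'$-causal and hence stay in a fixed compact subset of $B$. So all these curves lie in $\Psi(B)$, and
$$V_{g'}(p_i,q_j)=V_m(\Psi p_i,\Psi q_j).$$

Consequently the matrix $G'=\big(V_{g'}(p_i,q_j)^{2/d}\big)$ also has determinant zero. By Lemma 3.2, $G'$ is obtained from $G$ by increasing the $(1,1)$ entry by at least $cw^k$ and then changing all entries by $O(\delta)$. Expanding the determinant gives $\delta\ge cw^k$. ∎
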